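\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\fftp}{falsification by fellow traveler property}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{propn}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem*{cor}{Corollary}
\newtheorem*{corpf}{Corollary to the Proof}

\begin{document}

\title[Almost convexity and finiteness]{Almost convex groups need not be of type F$_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 2$ we give an almost convex group that is of type F$_n$ but not of type FP$_{n+1}$. By contrast, we prove that groups with the \fftp\ satisfy a polynomial isoperimetric inequality in every dimension.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%
Cannon \cite{Cannon} defined almost convexity as a condition under which the balls of a Cayley graph can be built by a local procedure, and showed that it forces a finite presentation. The \fftp\ of Neumann and Shapiro \cite{NS} is a stronger condition. Both depend on the generating set \cite{Thiel}, \cite{NS}, and we say a group has one of them if it does so for some finite generating set. This paper is about what the two conditions imply above dimension two.

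Recall that $G$ is of type F$_n$ if some $K(G,1)$ has finitely many cells in dimensions at most $n$. For finitely presented groups this is equivalent to the homological condition FP$_n$. Cannon's theorem says that almost convex groups are of type F$_2$. Adapting an argument of Gersten \cite{Gersten}, Elder \cite{Elder} proved that the \fftp\ implies type F$_3$ and an exponential bound on the second order isoperimetric function. He left open whether this extends to almost convex groups, and what happens in higher dimensions. The obvious candidate for an almost convex group not of type F$_3$ is Stallings' group, but Elder and Hermiller \cite{EH} found that with its usual generators it is not even minimally almost convex.

Our main theorem (Theorem \ref{main}) is that Cannon's result cannot be improved: {\em for every $n\geq2$ there is an almost convex group of type F$_n$ that is not of type FP$_{n+1}$}. The examples are the Diestel--Leader groups of Bartholdi, Neuhauser and Woess \cite{BNW}, which act on horocyclic products of $n+1$ trees. Their finiteness properties are known, and their standard word metrics were computed by Stein and Taback \cite{ST}. The analogous groups with two factors, namely lattices in Sol and solvable Baumslag--Solitar groups, are not almost convex for any generating set \cite{CFGT}, \cite{MS}.

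The new ingredient is the choice of metric. A path to a given point of a horocyclic product has to descend to a prescribed depth in each tree. We find a norm for which the costs of these descents simply add. This gives a closed formula for distance, to which we apply the Morse theory of Bestvina and Brady \cite{BB}.

The \fftp\ behaves quite differently. In Theorem \ref{poly} we replace Elder's exponential bound by a polynomial one, in every dimension, and we go on to show that all homotopy groups of all asymptotic cones vanish. The proof uses only Lang's weaker condition of stable intervals \cite{Lang}.

Our almost convex examples contain torsion, and we do not know whether there are torsion-free ones. The polynomial bounds we obtain have large degree, and we do not know whether they can be made Euclidean.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Almost convexity and products of trees}
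%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $X$ be a finite symmetric generating set for a group $G$. We write $|g|$ for word length and $B(n)$ for the ball of radius $n$ about $1$ in the Cayley graph.

\begin{defn}
$(G,X)$ is {\em almost convex} if there is a constant $C$ such that, for every $n$, any two elements of $B(n)$ at distance at most $2$ are joined by a path in $B(n)$ of length at most $C$.
\end{defn}

Fix an integer $d\geq3$ and a prime $p\geq d-1$. Let $T$ be the tree in which each vertex has one parent and $p$ children. Choose a base vertex $o$. The {\em height} $h:T\to\R$ is zero at $o$, increases by one from parent to child, and is linear on edges. Thus there is one way to move down from any point, while paths going up can branch. Fix a line $\ell$ through $o$ that $h$ maps bijectively to $\R$.

For $y\in T$ let $-m(y)$ be the least height on the segment from $o$ to $y$. Then $m(y)+h(y)\geq0$, with equality exactly on the ray that descends from $o$. Away from this ray $m$ is locally constant, and $m$ never increases when $y$ moves up.

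The {\em horocyclic product} of $d$ copies of $T$ is
$$Y=\{(y_1,\dots,y_d)\in T^d: h(y_1)+\dots+h(y_d)=0\}.$$
Its base point $(o,\dots,o)$ is also written $o$. For $y\in Y$ we put $h_k=h(y_k)$ and $m_k=m(y_k)$, and regard $h(y)=(h_1,\dots,h_d)$ as a point of
$$H=\{\xi\in\R^d:\xi_1+\dots+\xi_d=0\}.$$
A {\em lattice point} of $Y$ is a point all of whose coordinates are vertices.

Let $U$ be the multiplicative subgroup of $\mathbb F_p(t)$ generated by $t,t-1,\dots,t-(d-2)$, and let $R=\mathbb F_p[t,U]$. Define $G_d$ to be the group of maps $x\mapsto ux+r$ with $u\in U$ and $r\in R$. It acts on the tree of balls in the completion of $\mathbb F_p(t)$ at each of the $d$ places $0,1,\dots,d-2,\infty$. We use two facts from \cite[Sections 3 and 4]{BNW}.
\begin{itemize}
\item $G_d$ acts on $T^d$ coordinatewise, by automorphisms that take parents to parents. This action preserves $Y$ and is simply transitive on its lattice points.
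\item $G_d$ is of type F$_{d-1}$ and is not of type F$_d$.
\end{itemize}

We give $H$ the norm
$$\|\xi\|=\sum_{j<k}|\xi_j-\xi_k|.$$
For a nonempty proper subset $S$ of $\{1,\dots,d\}$ let $u_S\in H$ be the indicator vector of $S$ minus $\frac{|S|}{d}(1,\dots,1)$, and write $u_k$ for $u_{\{k\}}$. Then $\|u_S\|=|S|(d-|S|)$.

Define the length of a piecewise linear path in $Y$ to be the length of its image in $H$. This gives a proper metric on $Y$. It is invariant under $G_d$, since the group acts on heights by translations. Put $\Phi(y)=\dist(o,y)$.

\begin{lem}\label{lift}
Let $y\in Y$. A piecewise linear path in $H$ from $h(y)$ to $0$ lifts to a path in $Y$ from $y$ to $o$ if and only if, for each $k$, its $k$th coordinate is at some time at most $-m_k$. The lift can be chosen so that from that time on its $k$th coordinate lies on $\ell$.
\end{lem}

\noindent
Proof:
The condition is necessary because a path in $T$ from $y_k$ to $o$ covers the segment between them. Conversely, lift the coordinates separately, choosing upward edges arbitrarily until $\ell$ is met and remaining on $\ell$ afterwards. If $y_k\notin\ell$, then the component of $T\setminus\ell$ containing $y_k$ lies strictly above height $-m_k$. So the $k$th coordinate is on $\ell$ once its height is at most $-m_k$. It ends at the point of $\ell$ of height zero, which is $o$.
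\hfill$\Box$

\medskip
Write $s_+=\max(s,0)$, and for $y\in Y$ put
$$A_k=\sum_{j}(h_j-h_k)_+ .$$
Note that $\sum_k A_k=\|h(y)\|$.

\begin{propn}\label{formula}
For every $y\in Y$ we have $\Phi(y)=\sum_k\Phi_k$, where
$$\Phi_k=\max(A_k,\;2dm_k-A_k)=A_k+2(dm_k-A_k)_+ .$$
\end{propn}

\noindent
Proof:
Let $z(t)$ be the image in $H$ of a path between $o$ and $y$. Let $M_{jk}$ be the maximum of $z_j-z_k$ along it, so that $M_{jk}\geq(h_j-h_k)_+$. At some time $z_k\leq -m_k$, and at that time $\sum_j(z_j-z_k)=-dz_k\geq dm_k$. Hence
$$\sum_j M_{jk}\geq\max(A_k,dm_k).$$
The function $z_j-z_k$ runs between $0$ and $h_j-h_k$ and attains both $M_{jk}$ and $-M_{kj}$. So its total variation is at least $2(M_{jk}+M_{kj})-|h_j-h_k|$. Summing over $j<k$, the path has length at least
$$2\sum_k\max(A_k,dm_k)-\sum_kA_k=\sum_k\Phi_k .$$

For the reverse inequality, number the indices so that $h_1\leq\dots\leq h_d$, and put $\epsilon_k=(dm_k-A_k)_+/(d-1)$. Starting at $h(y)$, carry out stages $k=1,\dots,d$ in turn. Stage $k$ consists of three straight segments, with displacements
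\begin{equation}\label{stage}
-\epsilon_ku_k,\qquad \epsilon_ku_k,\qquad (h_{k+1}-h_k)\,u_{\{1,\dots,k\}},
\end{equation}
the last being omitted when $k=d$.

At the start of stage $k$ the position is the vector $(\max(h_j,h_k))_j$ minus its mean. So the path ends at $0$, and at the start of stage $k$ its $k$th coordinate is $-A_k/d$. The first segment of that stage lowers this coordinate to $-\max(A_k,dm_k)/d$, which is at most $-m_k$. By Lemma \ref{lift} the path lifts to a path from $y$ to $o$. Its length is
$$\sum_k 2(d-1)\epsilon_k+\sum_{k<d}k(d-k)(h_{k+1}-h_k)=2\sum_k(dm_k-A_k)_++\|h(y)\|,$$
which equals $\sum_k\Phi_k$.
\hfill$\Box$

\medskip
We call a path (\ref{stage}), lifted as in Lemma \ref{lift}, a {\em standard geodesic} from $y$. The function $\Phi$ decreases at unit speed along it.

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The main theorem}
%%%%%%%%%%%%%%%%%%%%%%%%%
The intersection of $Y$ with a closed cube of $T^d$ is a convex polytope, which $h$ identifies with a polytope in $H$. Cut these polytopes along all hyperplanes $\sum_kc_kh_k=c_0$, where $c_0,\dots,c_d$ are integers and $|c_k|\leq d$ for $k\geq1$. Then subdivide barycentrically. The result is a locally finite triangulation $K$ of $Y$, on which $G_d$ acts simplicially and cocompactly.

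On any one simplex each $m_k$ is either a constant integer or equal to $-h_k$. None of the functions $h_j-h_k$ changes sign there, so each $A_k$ is linear, and none of the functions $dm_k-A_k$ changes sign either. By Proposition \ref{formula}, $\Phi$ is affine on each simplex. The heights of vertices of $K$ are rational with bounded denominators, so there is an integer $Q$ such that $\Phi$ takes the vertices into $\frac1Q\Z$.

The next lemma is the heart of the argument. Call a neighbor $v'$ of a vertex $v$ of $K$ {\em lower} if $\Phi(v')<\Phi(v)$.

\begin{lem}\label{link}
Let $v\neq o$ be a vertex of $K$. Any two lower neighbors of $v$ are joined by an edge path that passes only through lower neighbors of $v$.
\end{lem}

\noindent
Proof:
Let $V$ be the set of points in the open star of $v$ at which $\Phi<\Phi(v)$. Since $\Phi$ is affine on simplices, $V$ is homotopy equivalent to the full subcomplex of the link spanned by the lower neighbors, and every component of $V$ has points arbitrarily close to $v$. We must show that $V$ is connected.

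The set $V$ is open and locally connected. So it is enough to find a compact connected set $W\subset V$ with the following property: as $y\in V$ tends to $v$, an initial piece of a standard geodesic from $y$ stays in the open star and ends at a point whose distance from $W$ tends to zero. Such a piece lies in $V$, because $\Phi$ decreases along it.

Let $L$ be the set of indices $k$ for which $h_k$ is least at $v$. For $k\in L$ we have $A_k=-dh_k$ at $v$, and therefore
\begin{equation}\label{excess}
dm_k-A_k=d(m_k+h_k)\geq0 .
\end{equation}
Let $P$ be the set of $k\in L$ for which this is positive. If $y$ is near $v$, then the ordering of indices used for a standard geodesic from $y$ begins with $L$. For each such ordering, the coefficients in (\ref{stage}) depend continuously on $y$. Below, $\eta>0$ is a sufficiently small number depending only on $v$.

\medskip
\noindent\textbf{Case 1: $P$ is empty.}

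\noindent
Here $L$ is a proper subset, since otherwise all $h_k$ and $m_k$ vanish and $v=o$. As $y\to v$, all segments before the last segment of stage $|L|$ have length tending to zero, by (\ref{excess}). That last segment has direction $u_L$, and its length is bounded away from zero. Along it the coordinates in $L$ move up $\ell$ and the others move down, so no choice of branch is involved.

Let $W$ be the single point obtained from $v$ by the displacement $\eta u_L$, with the coordinates in $L$ moving along $\ell$. It lies on a standard geodesic from $v$, so $W\subset V$, and it has the required property.

\medskip
\noindent\textbf{Case 2: $P$ is not empty.}

\noindent
For $k\in P$ let $W_k$ be the set of all points obtained from $v$ by moving the $k$th coordinate down by $\eta$ and moving the other coordinates up, along any edges, by amounts $\xi_j\geq0$ that sum to $\eta$. This set is the join of $d-1$ nonempty finite sets. It is connected because $d\geq3$.

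We check that $W_k\subset V$. In passing from $v$ to a point of $W_k$, the number $m_k$ is unchanged and $h_k$ remains the least height. So $A_k=-dh_k$ rises by $d\eta$. Since $dm_k>A_k$ near $v$, the term $\Phi_k$ falls by $d\eta$. For $j\neq k$ the number $m_j$ does not increase, so $\Phi_j$ rises by at most $|\Delta A_j|$, where $\Delta$ denotes the change. The index $k$ contributes nothing to $A_j$. The changes in $(h_i-h_j)_+$ and $(h_j-h_i)_+$ have absolute values that sum to $|\xi_i-\xi_j|$. Therefore
$$\sum_{j\neq k}|\Delta A_j|\leq\sum_{\substack{i<j\\ i,j\neq k}}|\xi_i-\xi_j|\leq\sum_{\substack{i<j\\ i,j\neq k}}(\xi_i+\xi_j)=(d-2)\eta .$$
So $\Phi$ falls by at least $2\eta$.

Next let $k,k'$ be distinct elements of $P$. Fix an upward edge at each coordinate of $v$. Using these edges, the displacements
$$-au_k-a'u_{k'},\qquad a,a'\geq0,\quad a+a'=\frac{d\eta}{d-1},$$
trace out an arc from $W_k$ to $W_{k'}$. At each point of this arc, the coordinates $j\neq k,k'$ have all moved up by the same amount and are at least as high as the coordinates $k$ and $k'$. So for these $j$ the number $A_j$ is unchanged, $m_j$ has not increased, and $\Phi_j$ has not increased. Meanwhile $m_k$ and $m_{k'}$ are unchanged, and $A_k+A_{k'}$ has risen by $(d-2)(a+a')+|a-a'|>0$. So $\Phi_k+\Phi_{k'}$ has fallen, and the arc lies in $V$.

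Let $W$ be the union of the sets $W_k$ and these arcs. It is compact and connected. Given $y$ near $v$, let $k$ be the first index of $P$ in its ordering. As $y\to v$ the stages before stage $k$ have length tending to zero, again by (\ref{excess}). The first segment of stage $k$ has direction $-u_k$, and its length is bounded away from zero. Following this segment until the $k$th coordinate has dropped by $\eta$, we reach a point whose distance from $W_k$ tends to zero.
\hfill$\Box$

\begin{thm}\label{main}
For every $d\geq3$ the group $G_d$ is almost convex with respect to some finite generating set. Hence for every $n\geq2$ there is an almost convex group that is of type F$_n$ and not of type FP$_{n+1}$.
\end{thm}

\noindent
Proof:
The second statement follows from the first on taking $d=n+1$, since $G_d$ is finitely presented and is of type F$_{d-1}$ but not F$_d$.

For the first statement we choose generators for which word length agrees with a multiple of $\Phi$ up to an additive constant. We then show that the sublevel sets of $\Phi$ are uniformly locally connected, and transfer this to the Cayley graph.

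\medskip
\noindent\textbf{Choosing the generators}

\noindent
Fix an integer $\lambda\geq2d-2$ such that $\lambda u_S/\|u_S\|\in\Z^d$ for every $S$. Put
$$X=\{g\in G_d: 0<\Phi(go)\leq\lambda\}.$$
This set is finite and symmetric. We claim that it generates $G_d$, and that there is a constant $c$ with
\begin{equation}\label{compare}
\Phi(go)\leq\lambda|g|\leq\Phi(go)+c\qquad\text{for all } g\in G_d .
\end{equation}
The left inequality is the triangle inequality.

For the right one, take the path (\ref{stage}) for $y=go$. It has fewer than $3d$ segments, each in some direction $\pm u_S$. Replace each segment by the largest whole number of steps $\pm\lambda u_S/\|u_S\|$ that fit into it. This gives a lattice path in $H$ with at most $\Phi(go)/\lambda$ steps, whose corners are within $3d\lambda$ of the original corners.

Now insert a bounded number of further steps of the form $e_i-e_j$, which have norm $2d-2\leq\lambda$. We use them to make a closed detour in each stage $k$, so that the $k$th coordinate again reaches $-m_k$, and to make the path end at $0$. By Lemma \ref{lift} the new path lifts to a path from $go$ to $o$. Each step lifts to a path of length at most $\lambda$ between lattice points, and so corresponds to an element of $X$. This proves the claim.

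\medskip
\noindent\textbf{Pushing paths down}

\noindent
We show that for each $D$ there is a $D'$ with the following property.
\begin{quote}
$(*)$\quad For every $s$, if two vertices of $K$ with $\Phi\leq s$ are joined by an edge path of length at most $D$, then they are joined by an edge path of length at most $D'$ on which $\Phi\leq s$.
\end{quote}
Let $s'$ be the maximum of $\Phi$ on the given path, and suppose that $s'>s$. Then $s'>0$, and the endpoints are not at level $s'$.

Suppose an edge of the path has both ends at level $s'$. A geodesic from its midpoint to $o$ contains points arbitrarily near the midpoint at which $\Phi<s'$. So some simplex containing the edge has a vertex below level $s'$. Replace the edge by the two edges through that vertex.

After this has been done for all such edges, each vertex $v$ of the path at level $s'$ is preceded and followed by lower neighbors. Use Lemma \ref{link} to replace $v$ by a path through its lower neighbors, no longer than the valence of $v$.

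The length of the path has been multiplied by a bounded factor, and the maximum of $\Phi$ has dropped by at least $1/Q$. The original value of $s'-s$ is bounded in terms of $D$. So a number of repetitions bounded in terms of $D$ proves $(*)$.

\medskip
\noindent\textbf{Returning to the Cayley graph}

\noindent
For each vertex $v$ of $K$ choose $\pi(v)\in G_d$ so that $\pi(v)o$ is a lattice point nearest to $v$. By cocompactness and (\ref{compare}) there is an integer $c'$ such that
$$|\pi(v)|\leq\Phi(v)/\lambda+c'\qquad\text{and}\qquad|\pi(v)^{-1}\pi(v')|\leq c'$$
whenever $v$ and $v'$ are adjacent. Put $M=2c'+1$.

Let $g,g'\in B(n)$ be at distance at most $2$. If $n<M$, join them through the identity. Otherwise, move each of them at most $M$ steps along a geodesic towards the identity, to reach $g_1,g_1'\in B(n-M)$. These are at distance at most $2M+2$. So $g_1o$ and $g_1'o$ are joined in $K$ by an edge path whose length is bounded independently of $n$, $g$ and $g'$.

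By (\ref{compare}), $\Phi\leq\lambda(n-M)$ at both ends of this path. By $(*)$ we can replace it by an edge path of bounded length on which $\Phi\leq\lambda(n-M)$. Apply $\pi$ to its vertices and join consecutive images by geodesics. We obtain a path of bounded length from $g_1$ to $g_1'$ inside $B(n-M+2c')=B(n-1)$. Adding the two geodesic pieces gives a path of bounded length from $g$ to $g'$ in $B(n)$.
\hfill$\Box$

\medskip
When $d=3$ and $p=2$, the group $G_d$ is the torsion form of Baumslag's metabelian group \cite{Baumslag}, \cite{BNW}, and we may take $\lambda=6$.

\begin{cor}
The group
$$\langle a,s,t\mid a^2=[a,a^t]=[s,t]=1,\ a^s=aa^t\rangle$$
is almost convex and is not of type F$_3$.
\end{cor}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fellow traveling and polynomial fillings}
%%%%%%%%%%%%%%%%%%%%%%%%%
A pair $(G,X)$ has the {\em \fftp} with constant $\kappa$ if every non-geodesic path in the Cayley graph is synchronously $\kappa$-fellow traveled by a shorter path with the same endpoints.

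In this section graphs are connected, and are identified with their vertex sets. We write $B(x,r)$ for a closed ball, $N_r(A)$ for the closed $r$-neighborhood of a set $A$, and $I(x,y)$ for the set of vertices lying on geodesics from $x$ to $y$.

\begin{defn}[Lang \cite{Lang}]
A graph has {\em $\beta$-stable intervals} if $I(x,y)\subseteq N_\beta(I(x,y'))$ whenever $y$ and $y'$ are adjacent.
\end{defn}

As Lang observed, the \fftp\ implies this. Indeed, a geodesic from $x$ to $y$ followed by the edge to $y'$ becomes geodesic after at most two shortenings, so we may take $\beta=2\kappa$.

Fix a graph $\Gamma$ of bounded valence with $\beta$-stable intervals, where $\beta\geq1$ is an integer. Let $N$ be the largest number of vertices in a ball of radius $\beta$. Define the {\em rank} of a pair of vertices by
$$\rho(x,y)=\max_{z\in I(x,y)}|B(z,\beta)\cap I(x,y)| .$$
It lies between $1$ and $N$, and equals $1$ exactly when $x=y$.

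Fix a base vertex $o$. A {\em kite} is a set $w\cup I(x,y)$, where $x\in I(o,y)$ and $w$ is a geodesic from $o$ to $x$. For $1\leq m\leq N$ we say it has {\em level} $m$ if $\rho(x,y)\leq m$. So a kite of level $1$ is a geodesic. We say that balls centered at $o$ have level $N+1$.

\begin{lem}\label{kite}
Let $A$ have level $m+1$, where $1\leq m\leq N$. Then we can assign to each $a\in A$ an integer $\tau(a)$ and a kite $A_a\subseteq A$ of level $m$ containing $a$, in such a way that
$$\tau(a)\leq\tau(b)\quad\Longrightarrow\quad A_b\subseteq N_{\beta\dist(a,b)}(A_a).$$
\end{lem}

\noindent
Proof:
If $A$ is a ball, take $\tau=0$ and $A_a=I(o,a)$.

Otherwise $A=w\cup I(x,y)$ with $\rho(x,y)\leq m+1$. Extend $w$ to a geodesic $\gamma$ from $o$ to $y$. Let $\tau(a)$ be the largest $i$ with $\gamma(i)\in I(o,a)$, and put
$$x_a=\gamma(\tau(a)),\qquad A_a=\gamma[0,\tau(a)]\cup I(x_a,a).$$

If $a$ lies on $\gamma$, then $x_a=a$ and $A_a$ is a kite of level $1$ contained in $A$. If not, then $o,x,x_a,a,y$ lie in this order on a geodesic, and $x_a\neq y$. In particular $I(x_a,a)\subseteq I(x,y)$, so $A_a\subseteq A$.

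Let $x'=\gamma(\tau(a)+1)$ and let $z\in I(x_a,a)$. Since $z\in I(x_a,y)$, stability gives a vertex $z'\in I(x',y)\subseteq I(x,y)$ within $\beta$ of $z$. If $z'$ were in $I(x_a,a)$, then $o,x',z',a$ would lie in this order on a geodesic, contrary to the choice of $\tau(a)$. So $B(z,\beta)$ contains strictly fewer points of $I(x_a,a)$ than of $I(x,y)$. As $z$ was arbitrary, $\rho(x_a,a)\leq m$.

Finally, suppose $\tau(a)\leq\tau(b)$. Then $o,x_a,x_b,b$ lie in this order on a geodesic, so $A_b\subseteq\gamma[0,\tau(a)]\cup I(x_a,b)$. By stability, $I(x_a,b)$ lies within $\beta\dist(a,b)$ of $I(x_a,a)$.
\hfill$\Box$

\medskip
An {\em $r$-map} on a simplicial complex $\Sigma$ is a map from its vertices to a metric space that sends adjacent vertices to points at most $r$ apart. A {\em triangulated cone} on $\Sigma$ is a piecewise linear triangulation of the cone $C\Sigma$ in which $\Sigma$ is a full subcomplex and the cone $C\sigma$ on each simplex $\sigma$ is a subcomplex. Its {\em size} is the largest number of top-dimensional simplices in any $C\sigma$.

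\begin{propn}\label{cone}
For each $k\geq0$ there is a constant $c$ with the following property. Let $r\geq1$ be an integer, let $\Sigma$ be a finite complex of dimension at most $k$, and let $f$ be an $r$-map from $\Sigma$ to a ball $B(o,D)$ in $\Gamma$. Then $f$ extends to a $cr$-map from a triangulated cone on $\Sigma$ to $B(o,D+cr)$, and the cone has size at most $c(1+D/r)^{(k+1)^N}$.
\end{propn}

\noindent
Proof:
Put $\mu=1+D/r$ and $\alpha_m=(k+1)^{m-1}$. We prove the following by induction on $m\leq N+1$, for an integer $c_m$ independent of $r$, $D$, $o$, $A$ and $\Sigma$.
\begin{quote}
If $A\subseteq B(o,D)$ has level $m$ and $f$ is an $r$-map from $\Sigma$ to $N_r(A)$, then $f$ extends to a $c_mr$-map to $N_{c_mr}(A)$ on a triangulated cone of size at most $c_m\mu^{\alpha_m}$.
\end{quote}
The case $m=N+1$ is the proposition.

\medskip
\noindent\textbf{Level one}

\noindent
Here $A$ is a geodesic $\gamma$ of length at most $D$ starting at $o$. For each vertex $v$ of $\Sigma$ choose $s_v$ with $\dist(f(v),\gamma(s_v))\leq r$. Let $n=\lceil D/r\rceil+1$. Give $\Sigma\times[0,n]$ the usual product triangulation, with vertices $(v,i)$ for integers $i$, and cone off $\Sigma\times\{n\}$. Send $(v,0)$ to $f(v)$, send $(v,i)$ to $\gamma((s_v-(i-1)r)_+)$ for $i\geq1$, and send the apex to $o$. This is a $4r$-map to $N_r(A)$. The cone has size at most $(k+1)n+1$, so $c_1=2k+4$ will do.

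\medskip
\noindent\textbf{The inductive step}

\noindent
Let $A$ have level $m+1$, and apply Lemma \ref{kite}. For each vertex $v$ of $\Sigma$ choose $a_v\in A$ within $r$ of $f(v)$. For each simplex $\sigma$ choose a vertex $v$ of $\sigma$ that minimizes $\tau(a_v)$, and put $A_\sigma=A_{a_v}$. Then $o\in A_\sigma$, and the vertices of $\sigma$ are mapped into $N_{2r}(A_\sigma)$. If $v,v'$ are adjacent then $\dist(a_v,a_{v'})\leq3r$, so
\begin{equation}\label{nest}
A_{\sigma'}\subseteq N_{3\beta r}(A_\sigma)\qquad\text{for every face $\sigma'$ of $\sigma$.}
\end{equation}

Put $r_0=2r$ and $r_{j+1}=c_mr_j+3\beta r$. Send the apex of $C\Sigma$ to $o$. By induction on $j\leq k$ we triangulate $C\sigma$ for each $j$-simplex $\sigma$, and define on it a $c_mr_j$-map to $N_{c_mr_j}(A_\sigma)$.

The boundary of $C\sigma$ is a $j$-sphere, made up of $\sigma$ and the cone on $\partial\sigma$. It has already been triangulated, and by (\ref{nest}) it carries an $r_j$-map to $N_{r_j}(A_\sigma)$. Apply the statement for level $m$ to this sphere, with $r_j$ in place of $r$. The resulting triangulated cone is a ball, which we identify with $C\sigma$. Each of these balls contains its boundary as a full subcomplex, so together they form a triangulated cone on $\Sigma$.

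Let $t_j$ be the largest number of top-dimensional simplices in $C\sigma$ for a $j$-simplex $\sigma$, and put $t_{-1}=1$. Then
$$t_j\leq\big(1+(j+1)t_{j-1}\big)\,c_m\mu^{\alpha_m}.$$
So the size is at most $(k+2)!\,c_m^{k+1}\mu^{(k+1)\alpha_m}$. The extension is an $r_{k+1}$-map to $N_{r_{k+1}}(A)$, and $r_{k+1}/r$ depends only on $k$, $\beta$ and $c_m$. This completes the induction.
\hfill$\Box$

\medskip
We refer to \cite{Young} for the definitions of the $k$th order Dehn function $\delta^k$, which measures fillings of $k$-spheres by balls, and of $FV^{k+1}$, which measures fillings of integral $k$-cycles by chains. Both require type F$_{k+1}$, which the proposition also supplies.

\begin{thm}\label{poly}
Suppose $G$ has the \fftp, or more generally acts properly and cocompactly on a locally finite graph $\Gamma$ with stable intervals. Then there is an $N$ such that, for every $k\geq1$, the functions $\delta^k$ and $FV^{k+1}$ of $G$ are defined and are bounded by polynomials of degree $(k+1)^N+1$.
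\end{thm}

\noindent
Proof:
By Proposition \ref{cone}, every sphere of dimension at most $k$ in the Rips complex of $\Gamma$ at scale $r$ is null-homotopic in the Rips complex at scale $cr$. Brown's criterion \cite{Brown} then shows that $G$ is of type F$_{k+1}$. So $G$ acts freely and cocompactly on a $k$-connected simplicial complex $E$, whose vertex set is quasi-isometric to $\Gamma$.

Put $\alpha=(k+1)^N$. Let $\Sigma$ be a connected complex that is the union of $n$ simplices of dimension $k$, and let $f:\Sigma\to E$ be simplicial. Composing with the quasi-isometry gives an $r$-map to a ball of radius $O(n)$ in $\Gamma$, where $r$ does not depend on $f$. Extend it to a triangulated cone of size $O(n^\alpha)$ by Proposition \ref{cone}.

Send the new vertices to $E$ by a quasi-inverse, and keep $f$ on $\Sigma$. Adjacent vertices are now a bounded distance apart in $E$. Since $E$ is $k$-connected, we can extend over the new simplices one dimension at a time. Only finitely many extension problems arise up to the action of $G$. So the extension can be made simplicial after subdividing each new simplex into a bounded number of pieces.

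If $\Sigma$ is a sphere, this gives a filling by a ball with $O(n^{\alpha+1})$ simplices, which bounds $\delta^1$ when $k=1$. If $\Sigma$ is the support of a cycle of norm at most $n$, then coning that cycle gives a filling chain of norm $O(n^{\alpha+1})$. Every cycle is a sum of cycles with disjoint connected supports, so $FV^{k+1}(n)=O(n^{\alpha+1})$. Finally $\delta^k\preceq FV^{k+1}$ for $k\geq2$; see \cite{ABDY}.
\hfill$\Box$

\medskip
The estimates in Proposition \ref{cone} are the same at every scale. We can therefore use the subdivision argument of Gromov and Riley \cite{Riley}.

\begin{corpf}
If $G$ is as in Theorem \ref{poly}, then all homotopy groups of all asymptotic cones of $G$ are trivial.
\end{corpf}

\noindent
Proof:
Let $Z$ be an asymptotic cone of $\Gamma$. It is a complete geodesic space. A finite complex has only finitely many triangulated cones of a given size, up to isomorphism. So Proposition \ref{cone} passes to the ultralimit: after enlarging $c$, it holds in $Z$ for all real $r>0$.

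We show by induction on $k$ that a continuous map $S^k\to Z$ with image of diameter $D>0$ extends to the ball, with image of diameter at most a constant times $D$. For $k=0$ use a geodesic.

For $k>0$, triangulate $S^k$ so finely that each simplex has image of diameter at most $r$. Extend the map on vertices to a triangulated cone by the proposition. Then use the inductive hypothesis to extend continuously over the new simplices of dimension at most $k$. The boundary of each $(k+1)$-simplex now has image of diameter $O(r)$. If $r/D$ is small enough, this diameter is at most $D/2$, and the whole image lies within $2D$ of the original one.

Repeat this inside each $(k+1)$-simplex, indefinitely, extending constant boundary maps by constants. After $i$ rounds the ball is a finite union of closed cells, and all the values ever assigned in any one of them form a set of diameter $O(2^{-i}D)$. By completeness these values extend to a continuous map on the ball, whose image has diameter $O(D)$.
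\hfill$\Box$

\end{document}
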